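\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,esint,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathscr A}
\newcommand{\NA}{\mathcal N(\mathscr A)}
\newcommand{\Cp}{\mathcal C_p}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Lower semicontinuity without constant rank]{Lower semicontinuity under PDE constraints: operators of non-constant rank and exact test fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
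\subjclass[2020]{49J45, 35E20, 60G10}
\keywords{$\mathscr A$-quasiconvexity, constant rank condition, compensated compactness, stationary random fields}

\begin{document}
\begin{abstract}
Weak lower semicontinuity of integral functionals with $p$-growth, $1<p<\infty$, is characterized under an arbitrary homogeneous differential constraint with constant coefficients. No constant rank assumption is made. The criterion is Jensen's inequality along exact solutions; for $p\ge2$ it is $\A$-quasiconvexity with stationary ergodic test fields in place of periodic ones. Examples show that periodic fields are not enough in general, and identify a class of operators of non-constant rank for which they are.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The direct method of the calculus of variations requires the lower semicontinuity, along weakly converging sequences, of an energy
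\[
\mathcal I(u):=\int_\Omega f(u(x))\,dx .
\]
Here $\Omega\subset\R^N$ is bounded and open, $1<p<\infty$, and $f$ belongs to the class $\Cp$ of continuous functions on $\R^d$ satisfying $0\le f(z)\le C(1+|z|^p)$ for some $C$. In mechanics and in imaging the competing fields are tied together by a linear differential operator
\begin{equation}\label{op}
\A u:=\sum_{|\gamma|=l}A_\gamma\partial^\gamma u,\qquad A_\gamma\in\R^{m\times d},\quad l\ge1,
\end{equation}
and the relevant sequences are those for which
\begin{equation}\label{conv}
u_n\wto u\ \text{ in }L^p(\Omega;\R^d),\qquad \A u_n\to0\ \text{ in }W^{-l,p}(\Omega;\R^m).
\end{equation}
The problem of finding all $f$ for which $\mathcal I$ is lower semicontinuous along \eqref{conv} goes back to the work of Murat and Tartar on compensated compactness \cite{Mu,T79}. For $\A=\operatorname{curl}$ the answer is Morrey's quasiconvexity \cite{Mo}. Fonseca and M\"uller \cite{FM} (see \cite{ADR} for $l>1$) showed that the answer is \emph{$\A$-quasiconvexity}, that is,
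\begin{equation}\label{per}
f(a)\le\int_Qf(a+w)\,dx\quad\text{for all $a\in\R^d$ and all smooth $Q$-periodic $w$ with }\A w=0,\ \int_Qw=0,
\end{equation}
where $Q:=(-1/2,1/2)^N$, provided that the symbol $\sum A_\gamma\xi^\gamma$ has the same rank for all $\xi\ne0$.

The constant rank condition allows one to project approximate solutions onto exact ones, and the estimate behind this projection is false without it \cite{GR}. Yet the condition excludes very simple constraints, such as the wave equation or
\[
\A u=(\partial_ju_i)_{i\neq j},\qquad u:\R^N\to\R^N .
\]
For the latter, \eqref{per} means that $f$ is separately convex, and its sufficiency was a conjecture of Tartar \cite{T93}. It was proved by M\"uller \cite{M} for $N=2$, and by Lee, M\"uller and M\"uller \cite{LMM} for all $N$, through estimates for Haar projections that are tailored to this operator. Quadratic integrands are covered for every operator by \cite{T79}. To our knowledge, it has remained open whether the theorem of Fonseca and M\"uller survives without the rank condition, and what should replace it otherwise.

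This article has three goals. The first is to give a criterion that is valid for all operators. We call $f$ \emph{freely $\A$-quasiconvex} if $f(a)\le\liminf_n\int_Qf(a+w_n)\,dx$ whenever $a\in\R^d$ and $w_n\wto0$ in $L^p(Q)$ are smooth \emph{exact} solutions of $\A w_n=0$, free of boundary conditions. The second is to reduce this criterion, for $p\geq 2$, to an inequality for one test field at a time, as in \eqref{per}. The two results are summarized as follows (see Theorems \ref{thm:lsc} and \ref{thm:stat}).

\begin{theorem}\label{main}
Let $\A$ be any operator of the form \eqref{op}, let $1<p<\infty$, and let $f\in\Cp$. Then the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\mathcal I(u)\le\liminf_n\mathcal I(u_n)$ for every sequence satisfying \eqref{conv};
\item $f$ is freely $\A$-quasiconvex.
\end{enumerate}
If $p\ge2$, they are also equivalent to:
\begin{enumerate}
\item[\rm(c)] $f(a)\le\E f(a+W(0))$ for every $a\in\R^d$ and every stationary ergodic random field $W$ with realizations in $C^\infty(\R^N;\R^d)$ such that $\A W=0$, $\E|W(0)|^p<\infty$ and $\E W(0)=0$.
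\end{enumerate}
\end{theorem}

The implication from (b) to (a) extends to integrands depending on $x$, and to operators with bounded measurable coefficients that vary along the sequence. It cannot be obtained by approximating $u_n$ with exact solutions. In Tartar's example, for instance, exact solutions generate only product measures, whereas \eqref{conv} allows for iterated laminates.

The third goal is to clarify the role of periodicity (see Propositions \ref{counter} and \ref{mono}).

\begin{theorem}\label{main2}
\begin{enumerate}[\rm(i)]
\item There are a first order operator in $\R^2$ with integer coefficients and an integrand $f\in\mathcal C_3$ such that Jensen's inequality in \eqref{per} holds for the periodic test fields of every lattice, but $\mathcal I$ is not lower semicontinuous along \eqref{conv}.
\item If each row of $\A u$ has the form $\partial_{j_1}\cdots\partial_{j_l}(c\cdot u)$, with distinct indices and a vector $c\in\R^d$ that depend on the row, then \eqref{per} is necessary and sufficient for lower semicontinuity, for all $1<p<\infty$ and $f\in\Cp$.
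\end{enumerate}
\end{theorem}

Statement (ii) applies whenever an arbitrary list of partial derivatives $\partial_ju_i$ is controlled. The semicontinuity theorems of \cite{M,LMM} correspond to one such list.

One of our tools has a counterpart in the analysis of PDE-constrained regularizers by Davoli, Fonseca and Liu \cite{DFL}. In that work constraints are charged as weighted penalties and the operator is allowed to vary. The central tool is a Korn--Poincar\'e inequality for the distance to the null-space, which is proved by compactness and withstands perturbations of the operator \cite[Proposition 4.3]{DFL}. Their null-spaces are finite dimensional. We observe that a similar inequality holds for every operator if the field is only examined in a bounded range of scales (Proposition \ref{korn}), and we use this inequality in place of the projection.

To pass from one range of scales to the next we use a martingale, an idea taken from the Haar expansions of \cite{M,LMM}. The number of ranges is unbounded, so the error in Jensen's inequality on each of them must be small compared with the energy it carries. We achieve this by adding up randomly chosen increments into a single exact solution (Proposition \ref{super}).

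Two questions are not settled here:
\begin{itemize}
\item whether (c) implies (a) when $1<p<2$;
\item whether quasi-periodic fields are enough in (c).
\end{itemize}

The plan is the following. Section \ref{sec:not} contains the notation and two auxiliary lemmas. Freely $\A$-quasiconvex integrands are studied in Section \ref{sec:free}, and lower semicontinuity is proved in Section \ref{sec:lsc}. Section \ref{sec:stat} deals with stationary test fields, and Section \ref{sec:ex} with the examples.

\section{Notation and preliminary results}\label{sec:not}

The exponent $1<p<\infty$ is fixed, and $Q(y,r):=y+rQ$. For $h=(h_\gamma)_{|\gamma|=l}$ we put $\dv^lh:=\sum_\gamma\partial^\gamma h_\gamma$. We write $T_n\to0$ in $W^{-l,1}(\Omega)$ if $T_n=\dv^lh_n$ with $h_n\to0$ in $L^1(\Omega)$. Since $\Omega$ is bounded, this follows from convergence in $W^{-l,p}(\Omega)$. The null-space of $\A$ is
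\[
\NA:=\{w\in C^\infty(\overline Q;\R^d):\ \A w=0\},
\]
and distances from $\NA$ are taken in the uniform norm of $C(\overline Q;\R^d)$.

For a cube $D$, let $[w]_D$ be the norm of $\nabla w$ in the dual of $H^{N+2}_0(D)$. We set
\[
[w]:=[w]_{2Q},\qquad \|w\|_*^2:=\Big|\int_Qw\,dx\Big|^2+[w]_Q^2 .
\]
Since $H^{N+2}$ embeds in $C^2$, we have $[w]\le C\|w\|_{L^1(2Q)}$. The norm $\|\cdot\|_*$ is Hilbertian, and a bounded sequence in $L^p(Q)$ is weakly null if and only if it tends to zero in this norm.

We call $F\in C^3(\R^d)$ \emph{regular} if $|D^iF(z)|\le C(1+|z|)^p$ for $0\le i\le3$, and we define
\[
g_F(a,z):=F(a+z)-F(a)-DF(a)z,\quad \phi(z):=|z|^2(1+|z|)^{p-2},\quad V(z):=(1+|z|^2)^{p/2}.
\]
Note that $\phi(z+z')\le C(\phi(z)+\phi(z'))$. Using Taylor's formula for $|z|\le1$ and the growth bounds for $|z|>1$, we find for regular $F$ that
\begin{equation}\label{gup}
|g_F(a,z)|+|D_ag_F(a,z)|\le C(1+|a|)^p\phi(z).
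\end{equation}
The function $V$ is regular and $D^2V(z)\ge c(1+|z|)^{p-2}\,\mathrm{Id}$. Hence
\begin{equation}\label{glow}
g_V(a,z)\ge c_M\,\phi(z)\qquad\text{for }|a|\le M,\ z\in\R^d .
\end{equation}
If $p\ge2$, then $c_M>0$ can be taken independent of $M$, because $|a+tz|\ge|z|/8$ on a subset of $\{0\le t\le1/2\}$ of measure at least $1/4$.

We use the following facts on Young measures (see \cite[Chapters 2 and 8]{FL}). A bounded sequence in $L^p(\Omega)$ has a subsequence $(u_n)$ that generates a Young measure $(\nu_x)$, and
\begin{equation}\label{ym1}
\liminf_n\int_\Omega F(x,u_n)\,dx\ge\int_\Omega\langle\nu_x,F(x,\cdot)\rangle\,dx
\end{equation}
for Carath\'eodory integrands $F\ge0$. Along a further subsequence there are \emph{truncations} $w_n$ such that $|\{w_n\ne u_n\}|\to0$ and $(|w_n|^p)$ is equi-integrable. In particular $w_n-u_n\to0$ in $L^1$. For a.e.\ $x_0$,
\begin{equation}\label{ym2}
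\lim_{r\to0}\lim_{n\to\infty}\fint_{Q(x_0,r)}F(w_n)\,dx=\langle\nu_{x_0},F\rangle\qquad\text{for all }F\in\Cp .
\end{equation}
Indeed, it suffices that $x_0$ be a Lebesgue point of $\langle\nu_x,F\rangle$ for $F=|\cdot|^p$ and for $F$ in a countable dense subset of $C_0(\R^d)$. For the standard results of probability theory used below we refer to \cite{K}.

The first lemma is a localized square function estimate, akin to those in \cite{W}.

\begin{lemma}\label{carleson}
Let $U\in L^1(\R^N)$ be vector-valued and let $M>0$. Let $G$ be the set of pairs $(y,r)$ such that $\fint_{Q(y,t)}|U|\le M$ for all $t\ge r$. Then, with $C$ depending only on the dimensions,
\[
\iint_G[U(y+r\,\cdot)]^2\,\frac{dy\,dr}r\le CM\|U\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Let $(\zeta_i)$ be an orthonormal basis of $H_0^{N+2}(2Q;\R^N)$, so that $[w]^2=\sum_i|\int w\,\dv\zeta_i|^2$. For $U_0\in L^2$, Plancherel's theorem gives
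\[
\int[U_0(y+r\,\cdot)]^2dy=c\int|\widehat U_0(\xi)|^2\,\Theta(r\xi)\,d\xi,
\]
where $\Theta(\xi)=[\cos(\xi\cdot x)]^2+[\sin(\xi\cdot x)]^2\le C\min\{|\xi|^2,|\xi|^{-2}\}$. Therefore
\begin{equation}\label{L2}
\int_0^\infty\!\!\int[U_0(y+r\,\cdot)]^2\,\frac{dy\,dr}r\le C\|U_0\|_{L^2}^2 .
\end{equation}

Let $U=U_0+\sum_{i\ge1}U_i$ be the Calder\'on--Zygmund decomposition at height $4^NM$. Thus $|U_0|\le8^NM$ and $\sum_{i\geq0}\|U_i\|_{L^1}\le3\|U\|_{L^1}$. For $i\ge1$, $U_i$ has zero mean and is supported in a cube $Q_i$, of side $\ell_i$, with $\fint_{Q_i}|U|>4^NM$. By \eqref{L2}, the contribution of $U_0$ is at most $CM\|U\|_{L^1}$.

If $(y,r)\in G$ and $Q_i$ meets $Q(y,2r)$, then $\ell_i<r$; otherwise $Q_i\subset Q(y,4\ell_i)$, and so $\fint_{Q_i}|U|\le4^NM$. For $r>\ell_i$, the points $y$ such that $Q_i$ meets $Q(y,2r)$ form a set of measure at most $(3r)^N$. The zero mean gives $[U_i(y+r\,\cdot)]\le C\ell_ir^{-N-1}\|U_i\|_{L^1}$. Consequently
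\[
\iint_G[(U-U_0)(y+r\,\cdot)]\,\frac{dy\,dr}r\le C\sum_{i\ge1}\|U_i\|_{L^1}\,\ell_i\int_{\ell_i}^\infty\frac{dr}{r^2}\le C\|U\|_{L^1}.
\]
On $G$ the integrand is at most $CM$, and the lemma follows.
\end{proof}

Let $\lambda$ be a finite measure on a bounded set of vectors or of functions, with mass $|\lambda|$. The \emph{Poisson sum with intensity $\lambda$} is
\[
P:=v_1+\dots+v_\nu-\int v\,d\lambda(v),
\]
where $\nu$ is a Poisson variable with mean $|\lambda|$, the $v_i$ have law $\lambda/|\lambda|$, and all these variables are independent. For every continuous linear functional $\ell$,
\begin{equation}\label{pois}
\E|\ell(P)|^2=\int|\ell(v)|^2d\lambda,\qquad \E e^{i\ell(P)}=\exp\int\big(e^{i\ell(v)}-1-i\ell(v)\big)\,d\lambda .
\end{equation}

\begin{lemma}\label{generator}
Let $f$ be regular and let $M\ge1$. There is $C=C(f,M)$ with the following property. If $\sigma$ is a finite measure on $\R^d$ with bounded support and $\int\phi\,d\sigma\le M$, and if $P_t$ is the Poisson sum with intensity $t\sigma$, then for $|a|\le M$ and $0<t\le1$
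\[
\E|P_t|^p\le C,\qquad \E f(a+P_t)\le f(a)+t\int g_f(a,z)\,d\sigma(z)+Ct^{3/2}.
\]
\end{lemma}

\begin{proof}
For regular $F$, with $\bar z:=\int z\,d\sigma$,
\[
\E F(P_t)=e^{-t|\sigma|}\sum_{j\ge0}\frac{t^j}{j!}\int F(z_1+\dots+z_j-t\bar z)\,d\sigma^{\otimes j}.
\]
Termwise differentiation yields
\begin{equation}\label{dynkin}
\frac d{dt}\E F(P_t)=\E\int g_F(P_t,z)\,d\sigma(z).
\end{equation}
For $F=V$, \eqref{gup} and Gronwall's lemma give $\E V(P_t)\le1+Ct$. Since $V-1=g_V(0,\cdot)\ge c\phi$, we get $\E\phi(P_t)\le Ct$. As $|z|+|z|^p\le C(\phi(z)^{1/2}+\phi(z))$, it follows that $\E(|P_t|+|P_t|^p)\le C\sqrt t$. Finally, by \eqref{gup},
\[
|g_f(a+P_t,z)-g_f(a,z)|\le C(|P_t|+|P_t|^p)\,\phi(z),
\]
and we conclude by integrating \eqref{dynkin} with $F=f(a+\cdot)$.
\end{proof}

\section{The class of freely $\A$-quasiconvex integrands}\label{sec:free}

\subsection{The penalized cell inequality}

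\begin{define}\label{def:free}
An integrand $f\in\Cp$ is \emph{freely $\A$-quasiconvex} (for the exponent $p$) if
\[
f(a)\le\liminf_n\int_Qf(a+w_n)\,dx
\]
for every $a\in\R^d$ and every sequence $(w_n)\subset\NA$ with $w_n\wto0$ in $L^p(Q)$.
\end{define}

This class is invariant under translations of $f$ and, by Fatou's lemma, under mollification. The choice $w_n=w(n\,\cdot)$ shows that its elements satisfy \eqref{per}. The definition can be recast as a cell inequality in which a penalty takes the place of the boundary conditions.

\begin{proposition}\label{penalty}
An integrand $f\in\Cp$ is freely $\A$-quasiconvex if and only if for all $a\in\R^d$ and $\e>0$ there is a weight $\alpha>0$ such that
\begin{equation}\label{cell}
f(a)\le\int_Qf(a+w)\,dx+\e\Big(1+\int_Q|w|^p\,dx\Big)+\alpha\|w\|_*^2\qquad\text{for all }w\in\NA .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $w_n$ violates \eqref{cell} with $\alpha=n$. Since $f\ge0$, the sequence is bounded in $L^p$ and $\|w_n\|_*\to0$. Hence $w_n\wto0$, while $\int_Qf(a+w_n)\le f(a)-\e$. For the converse, apply \eqref{cell} to a weakly null sequence and let $n\to\infty$, then $\e\to0$.
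\end{proof}

\subsection{A Korn--Poincar\'e inequality without ellipticity}

Let $0<\theta\le1/3$, and let $X_0,X_1,\dots$ be independent and uniformly distributed in $Q$. We denote by $\rho$ the density of $\sum_{i\ge0}\theta^iX_i$ and write $\rho_r:=r^{-N}\rho(\cdot/r)$. The kernel $\rho$ depends on $\theta$. It is even, bounded by $1$, and supported in $(1-\theta)^{-1}\overline Q\subset2Q$. It is smooth, because its Fourier transform decays faster than any power. By construction,
\begin{equation}\label{self}
\rho=\one_Q*\rho_\theta .
\end{equation}
For $w\in L^1(2Q)$ we define, on $\overline Q$,
\[
\K w:=w*\rho_\theta-\int_Qw*\rho_\theta\,dx .
\]
This function has zero mean and gradient $(\nabla w)*\rho_\theta$. Convolution with $\rho_\theta$ is a contraction from $H_0^{N+2}(Q)$ to $H_0^{N+2}(2Q)$. Therefore
\begin{equation}\label{K}
\|\K w\|_*\le[w],\qquad\|\K w\|_{C^j(\overline Q)}\le C_{j,\theta}[w]\quad\text{for all }j\ge0 .
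\end{equation}

The next proof resembles that of \cite[Proposition 4.3]{DFL}.

\begin{proposition}\label{korn}
For every $\eta>0$ there is $C=C(\eta,\theta,\A)$ such that
\[
\dist(\K w,\NA)\le\eta[w]+C[h]
\]
whenever $w,h\in L^1(2Q)$ and $\A w=\dv^lh$ in $2Q$.
\end{proposition}

\begin{proof}
Otherwise there are such pairs with $\dist(\K w_n,\NA)>\eta[w_n]+n[h_n]$. By \eqref{K} we may normalize $[w_n]=1$, and then $[h_n]\to0$. By \eqref{K} and the Arzel\`a--Ascoli theorem, a subsequence of $\K w_n$ converges in $C^\infty(\overline Q)$ to some $v$. Since $\A\K w_n=\dv^l\K h_n\to0$, we have $v\in\NA$. This contradicts $\dist(\K w_n,\NA)>\eta$.
\end{proof}

As in \cite{DFL}, perturbations of the operator are allowed: if $\A'w=0$, one takes $h_\gamma=(A_\gamma-A'_\gamma)w$.

\subsection{Superposition of test fields}

The error $\e$ in \eqref{cell} cannot be summed over many fields. We now show that it needs to be paid only once for a family with bounded total energy, regardless of the size of the family.

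\begin{proposition}\label{super}
Let $f$ be regular and freely $\A$-quasiconvex, and let $M\ge1$, $\e>0$. There exists $\alpha>0$ such that for every $R>0$ one can find $\eta>0$ with the following property. If $\lambda$ is a finite Borel measure on
\[
\{(a,v)\in\R^d\times C(\overline Q;\R^d):\ |a|\le M,\ \|v\|_\infty\le R\}
\]
satisfying
\begin{equation}\label{hyp}
\sup_{x\in Q}\int\phi(v(x))\,d\lambda\le M,\qquad\int\dist(v,\NA)^2\,d\lambda\le\eta,
\end{equation}
then
\begin{equation}\label{concl}
\int\!\!\int_Qg_f(a,v(x))\,dx\,d\lambda\ge-\e-\alpha\int\|v\|_*^2\,d\lambda .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: One base point and exact fields.} Fix $|b|\le M$ and $\e'>0$. We claim that there is $\alpha(b,\e')$ such that
\begin{equation}\label{one}
\int\!\!\int_Qg_f(b,v(x))\,dx\,d\lambda'\ge-\e'-\alpha(b,\e')\int\|v\|_*^2\,d\lambda'
\end{equation}
for every finitely supported measure $\lambda'$ on $\NA$ with $\sup_x\int\phi(v(x))\,d\lambda'\le2M$.

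Let $0<t\le1$, and let $W$ be the Poisson sum with intensity $t\lambda'$. Each realization of $W$ lies in the linear space $\NA$, and $\E\|W\|_*^2=t\int\|v\|_*^2\,d\lambda'$ by \eqref{pois}. We apply \eqref{cell} to $W$, with $a=b$, with error $t^{3/2}$, and with the corresponding weight $\alpha_t$. Taking expectations and using Lemma \ref{generator} for each $W(x)$, we obtain
\[
f(b)\le f(b)+t\int\!\!\int_Qg_f(b,v(x))\,dx\,d\lambda'+Ct^{3/2}+\alpha_t\,t\int\|v\|_*^2\,d\lambda' ,
\]
with $C=C(f,M)$. This is \eqref{one} once $t$ is fixed with $C\sqrt t\le\e'$.

\emph{Step 2: The general case.} By \eqref{gup}, the ball $\{|a|\le M\}$ splits into Borel sets $B_1,\dots,B_I$, with points $b_i\in B_i$, such that
\begin{equation}\label{net}
|g_f(a,z)-g_f(b_i,z)|\le\frac\e{8M}\phi(z)\qquad\text{for }a\in B_i,\ z\in\R^d .
\end{equation}
Set $\alpha:=2\max_i\alpha(b_i,\e/(4I))$. This number does not depend on $R$.

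Take a uniformly dense sequence in $\NA$ starting with $0$, and let $\tilde v$ be the first of its initial $j$ terms that is nearest to $v$. Then $\|\tilde v-v\|_\infty\le R$, and for $j$ large $\int\|\tilde v-v\|_\infty^2\,d\lambda\le2\eta$. For $|a|\le M$ and $|z|,|z'|\le2R$ we have $|z|^2\le C_R\phi(z)$ and
\[
|g_f(a,z')-g_f(a,z)|+|\phi(z')-\phi(z)|\le C_R\big(|z||z'-z|+|z'-z|^2\big).
\]
By the Cauchy--Schwarz inequality, replacing $v$ with $\tilde v$ changes the first integral in \eqref{hyp} and the left-hand side of \eqref{concl} by at most $C_R'(\sqrt\eta+\eta)$. We take $\eta$ so small that this is at most $\min\{M,\e/4\}$.

We can then apply \eqref{one} to the image under $(a,v)\mapsto\tilde v$ of the restriction of $\lambda$ to $\{a\in B_i\}$. Summing over $i$ and using \eqref{net}, we get
\[
\int\!\!\int_Qg_f(a,v(x))\,dx\,d\lambda\ge-\frac{3\e}4-\frac\alpha2\int\|\tilde v\|_*^2\,d\lambda\ge-\frac{3\e}4-C\alpha\eta-\alpha\int\|v\|_*^2\,d\lambda .
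\]
It remains to require $C\alpha\eta\le\e/4$.
\end{proof}

\section{Lower semicontinuity of functionals under varying PDE constraints}\label{sec:lsc}

Let $A^n_\gamma$, $|\gamma|=l$, be bounded sequences in $L^\infty(\Omega;\R^{m\times d})$ converging in measure to $A_\gamma$. We denote by $\A(x_0)$ the operator \eqref{op} with the frozen coefficients $A_\gamma(x_0)$. Our aim in this section is the next theorem.

\begin{theorem}\label{thm:lsc}
Let $f:\Omega\times\R^d\to[0,\infty)$ be a Carath\'eodory function such that $f(x,\cdot)\in\Cp$ is freely $\A(x)$-quasiconvex for a.e.\ $x$. If $u_n\wto u$ in $L^p(\Omega;\R^d)$ and
\[
\sum_{|\gamma|=l}\partial^\gamma\big(A^n_\gamma u_n-A_\gamma u\big)\to0\quad\text{in }W^{-l,1}(\Omega),
\]
then
\[
\int_\Omega f(x,u)\,dx\le\liminf_n\int_\Omega f(x,u_n)\,dx .
\]
\end{theorem}

It will be deduced from the case of constant coefficients and a constant limit.

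\begin{proposition}\label{hom}
Let $\A$ be as in \eqref{op}, and let $f$ be freely $\A$-quasiconvex. If $u_n\wto0$ in $L^p(Q)$ and $\A u_n\to0$ in $W^{-l,1}(Q)$, then $f(0)\le\liminf_n\int_Qf(u_n)\,dx$.
\end{proposition}

We begin with some reductions. We pass to a subsequence realizing the lower limit and replace $u_n$ by its truncations. This preserves the hypotheses and, since $f\ge0$, does not increase the lower limit. Thus we may assume that $\int_Qf(u_n)$ converges and that, for some positive $\delta_n\to0$,
\begin{equation}\label{seq}
u_n\wto0,\quad(|u_n|^p)\text{ is equi-integrable},\quad\A u_n=\dv^lh_n\text{ in }Q,\quad\|h_n\|_{L^1(Q)}\le\delta_n .
\end{equation}
By equi-integrability, a fine mollification of $f$ changes $\int_Qf(u_n)$ by an amount that is small uniformly in $n$. So we may also assume that $f$ is regular.

Next we attach a martingale to each $u_n$. Fix $0<\kappa<1/8$, $M\ge1$ and $0<\theta\le1/3$. We omit the index $n$ when possible, extend $u$ and $h$ by zero, and set $U:=(u,h/\delta_n)$, which is bounded in $L^1$. Let $G$ be as in Lemma \ref{carleson}. For $r_0>0$ put
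\[
r_k:=\theta^kr_0,\qquad G_k:=\{y:(y,r_k)\in G\}.
\]
Averaging over $r_0\in(\theta\kappa,\kappa)$ with respect to $dr_0/r_0$, we find in that interval a value $r_0=r_0(n)$ for which
\begin{equation}\label{small}
\sum_{k\ge0}\int_{G_k}[U(y+r_k\cdot)]^2\,dy\le\frac{CM}{|\log\theta|}.
\end{equation}
Define $u^k:=u*\rho_{r_k}$ and $v_{k,y}:=\K(u(y+r_k\cdot))$. By \eqref{self},
\[
v_{k,y}(x)=u^{k+1}(y+r_kx)-u^k(y).
\]

Let $Y_0$ be uniformly distributed in $Q':=(1-4\kappa)Q$ and independent of the $X_i$. Let
\[
Y_{k+1}:=Y_k+r_kX_k,\qquad Y_\infty:=\lim_kY_k,
\]
and let $\F_k$ be generated by $Y_0,X_0,\dots,X_{k-1}$. Each $Y_k$, $k\le\infty$, has a density bounded by $|Q'|^{-1}\le2^N$, and $Y_\infty\in Q(Y_k,2r_k)\subset Q$. The variables
\[
Z_k:=u^k(Y_k)=\E[u(Y_\infty)\mid\F_k]
\]
form a martingale, which converges in $L^p$ to $Z_\infty:=u(Y_\infty)$ and satisfies
\begin{equation}\label{incr}
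Z_{k+1}-Z_k=v_{k,Y_k}(X_k).
\end{equation}
Finally, let $\tau\le\infty$ be the first $k$ such that $Y_k\notin G_k$.

\begin{lemma}\label{mart}
Let $f\in\Cp$ and assume \eqref{seq}. Then:
\begin{enumerate}[\rm1.]
\item $|Z_k|\le4^NM$ if $k<\tau$, and $Z_k\to0$ uniformly as $n\to\infty$ for each fixed $k$;
\item for every stopping time $T\ge\tau$,
\[
\E f(Z_T)\le|Q'|^{-1}\Big(\int_Qf(u_n)\,dx+\omega(M)\Big),
\]
where $\omega(M)\to0$ as $M\to\infty$;
\item $\sum_{k\ge0}\int_{G_k}\phi(v_{k,y}(x))\,dy\le C_M$ for every $x\in Q$.
\end{enumerate}
Neither $\omega(M)$ nor $C_M$ depends on $n$, $\kappa$ or $\theta$.
\end{lemma}

\begin{proof}
1. Since $\rho\le\one_{2Q}$,
\begin{equation}\label{near}
|u^k(y')|\le4^NM\qquad\text{if }y\in G_k\text{ and }y'\in Q(y,2r_k).
\end{equation}
For fixed $k$, the radii $r_k(n)$ stay in a compact subset of $(0,\infty)$. Hence $u_n\wto0$ implies that $u^k_n\to0$ uniformly.

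2. If $\tau=k<\infty$, then $\fint_{Q(Y_k,t)}|U|>M$ for some $t\ge r_k$, and $Q(Y_k,t)\subset Q(Y_\infty,3t)$. So $Y_\infty$ lies in the set $\Sigma$ where the maximal function of $U$ over centered cubes exceeds $3^{-N}M$, and $|\Sigma|\le C/M$. By the conditional Jensen inequality,
\[
\E f(Z_T)\le\E f(Z_\infty)+C\,\E\big[(1+|Z_\infty|^p)\one_{\{T<\infty\}}\big]\le|Q'|^{-1}\Big(\int_Qf(u_n)+C\int_\Sigma(1+|u_n|^p)\Big).
\]
The claim follows from equi-integrability.

3. Let $\chi_k$ be the characteristic function of $\{|u^k|\le4^NM\}$, and put
\[
e_k(y):=\chi_k(y)\int_Q\phi(v_{k,y}(x))\,dx .
\]
Since $v_{k,y}$ has zero mean, \eqref{glow} gives, with $c>0$ depending on $M$,
\[
c\int e_k\,dy\le\int\!\!\int_Qg_V(u^k(y),v_{k,y}(x))\,dx\,dy=\int\big(V(u^{k+1})-V(u^k)\big)\,dy .
\]
As $0\le\int(V(u^k)-1)\le\int(V(u)-1)$, we obtain $\sum_k\int e_k\le C_M$.

Now fix $x\in Q$. For $y\in G_k$ and $x'\in Q$, set $y'':=y+r_k(x-x')$ and $y':=(y+y'')/2$. Then
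\[
v_{k,y}(x)=v_{k,y''}(x')+\big(u^k(y'')-u^k(y')\big)+\big(u^k(y')-u^k(y)\big),
\]
and $\chi_k=1$ at $y,y',y''$ by \eqref{near}. The cubes $Q(y,r_k)$ and $Q(y',r_k)$ share at least $2^{-N}$ of their volume. Comparing $u^k(y)$ and $u^k(y')$ with $u^{k+1}$ on the intersection, we get $\phi(u^k(y')-u^k(y))\le C(e_k(y)+e_k(y'))$. The same holds for $y'$ and $y''$. Thus
\[
\phi(v_{k,y}(x))\le C\big(\chi_k(y'')\phi(v_{k,y''}(x'))+e_k(y)+e_k(y')+e_k(y'')\big).
\]
Integrating first in $y$ and then in $x'$ yields $\int_{G_k}\phi(v_{k,y}(x))\,dy\le C\int e_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hom}]
For $K\in\mathbb N$ consider the finite measure
\[
\lambda:=\sum_{k<K}\PP\big(k<\tau,\ (Z_k,v_{k,Y_k})\in\cdot\,\big).
\]
By \eqref{incr}, the independence of $X_k$ from $\F_k$, and the zero mean of $v_{k,y}$,
\begin{equation}\label{tele}
\E f(Z_{\min\{\tau,K\}})-\E f(Z_0)=\int\!\!\int_Qg_f(a,v(x))\,dx\,d\lambda .
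\end{equation}
Moreover $\int\Phi(v)\,d\lambda\le2^N\sum_k\int_{G_k}\Phi(v_{k,y})\,dy$ for every Borel function $\Phi\ge0$. We check the hypotheses of Proposition \ref{super}, uniformly in $K$.

By Lemma \ref{mart}, both $|a|$ and $\sup_x\int\phi(v(x))\,d\lambda$ are bounded by a number $M_1$ that depends on $M$ but \emph{not on $\theta$}. By \eqref{K} and the definition of $G$, we have $\|v\|_\infty\le R:=C_\theta M$ for $\lambda$-a.e.\ $(a,v)$. The equation in \eqref{seq} is invariant under rescaling and holds in $Q(Y_k,2r_k)$. Hence Proposition \ref{korn} and \eqref{small} give, for every $\eta'>0$,
\[
\int\dist(v,\NA)^2\,d\lambda\le CM\big(\eta'+C(\eta',\theta,\A)\,\delta_n\big)^2 .
\]
So this integral tends to zero as $n\to\infty$. Lastly, by \eqref{K} and \eqref{small},
\[
\int\|v\|_*^2\,d\lambda\le\frac{CM}{|\log\theta|}.
\]

Fix $\e>0$, and let $\alpha$ be given by Proposition \ref{super} for $M_1$ and $\e$. It does not depend on $\theta$. For $n$ large and all $K$, the right-hand side of \eqref{tele} is at least $-\e-C\alpha M/|\log\theta|$. We let $K\to\infty$ and then $n\to\infty$. By Lemma \ref{mart},
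\[
|Q'|^{-1}\Big(\lim_n\int_Qf(u_n)\,dx+\omega(M)\Big)\ge f(0)-\e-\frac{C\alpha M}{|\log\theta|}.
\]
The proposition follows by letting, in this order, $\theta\to0$, $\e\to0$, $M\to\infty$ and $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lsc}]
We pass to a subsequence that realizes the lower limit and along which $u_n-u$ generates a Young measure $(\nu_x)$ and has truncations $w_n$. Then $w_n\wto0$. Since $(A_\gamma-A^n_\gamma)u_n$ and $A_\gamma(w_n-u_n+u)$ tend to zero in $L^1$,
\[
\sum_\gamma\partial^\gamma(A_\gamma w_n)=\dv^lh_n\qquad\text{with }h_n\to0\text{ in }L^1(\Omega).
\]
Let $x_0$ be a Lebesgue point of the $A_\gamma$ at which \eqref{ym2} and the hypothesis on $f$ hold, with $\langle\nu_{x_0},|\cdot|^p\rangle<\infty$. The functions $w_{n,r}:=w_n(x_0+r\,\cdot)$ satisfy $\A(x_0)w_{n,r}=\dv^lh_{n,r}$ in $Q$, where
\[
(h_{n,r})_\gamma:=\big((h_n)_\gamma+(A_\gamma(x_0)-A_\gamma)w_n\big)(x_0+r\,\cdot).
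\]
By H\"older's inequality and \eqref{ym2}, $\lim_{r\to0}\limsup_n\|h_{n,r}\|_{L^1(Q)}=0$.

Put $F:=f(x_0,u(x_0)+\cdot)$. We can choose a diagonal sequence of the $w_{n,r}$ which is bounded in $L^p(Q)$ and along which
\[
\|w_{n,r}\|_*\to0,\qquad\|h_{n,r}\|_{L^1(Q)}\to0,\qquad\int_QF(w_{n,r})\,dx\to\langle\nu_{x_0},F\rangle .
\]
Proposition \ref{hom} gives $\langle\nu_{x_0},F\rangle\ge f(x_0,u(x_0))$. We conclude by \eqref{ym1}.
\end{proof}

\section{Test fields based on stationary ergodic solutions}\label{sec:stat}

A random field is stationary if its law on $C^\infty(\R^N;\R^d)$ is translation invariant, and ergodic if invariant events have probability $0$ or $1$. A periodic field, shifted uniformly over its cell, is an example.

\begin{theorem}\label{thm:stat}
Let $p\ge2$ and $f\in\Cp$. Then $f$ is freely $\A$-quasiconvex if and only if it satisfies condition {\rm(c)} of Theorem \ref{main}.
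\end{theorem}

\begin{proof}
Let $W$ be as in (c). By the ergodic theorem \cite[Section 7.1]{JKO}, almost surely $W(n\,\cdot)\wto0$ in $L^p(Q)$ and $\int_Qf(a+W(nx))\,dx\to\E f(a+W(0))$. Hence free $\A$-quasiconvexity implies (c).

Conversely, assume (c), a property preserved by translating and mollifying $f$. It suffices to prove the conclusion of Proposition \ref{hom}. As in Section \ref{sec:lsc}, we may suppose that $f$ is regular, that \eqref{seq} holds and that $\int_Qf(u_n)$ converges. We use the same martingale, with $\theta=1/3$. Constants may now depend on $M$.

\emph{Step 1: Long increments.} Fix $L\in\mathbb N$ and put
\[
\Delta_k:=Z_{k+L}-Z_k,\qquad\Gamma_k:=g_V(Z_k,Z_{k+1}-Z_k)\ge0 .
\]
Then $\E[\Gamma_k\mid\F_k]=\E[V(Z_{k+1})-V(Z_k)\mid\F_k]$, so that $\sum_k\E\Gamma_k\le C$. Since $p\ge2$, \eqref{glow} holds at all base points with the same constant. Therefore
\begin{equation}\label{long}
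\E[\phi(\Delta_k)\mid\F_k]\le C\sum_{i<L}\E[\Gamma_{k+i}\mid\F_k],\qquad\sum_k\E\phi(\Delta_k)\le CL .
\end{equation}
For $0\le i<L$, let $T_i$ be the first element of $\{i,i+L,i+2L,\dots\}$ that is not smaller than $\tau$, with $T_i=\infty$ if $\tau=\infty$. We telescope as in \eqref{tele} along each of these progressions and use Lemma \ref{mart}. As $n\to\infty$,
\begin{equation}\label{S}
\begin{split}
S_n:=\frac1L\sum_{k\ge0}\E\big[\one_{\{k<\tau\}}g_f(Z_k,\Delta_k)\big]&=\frac1L\sum_{i<L}\big(\E f(Z_{T_i})-\E f(Z_i)\big)\\
&\le|Q'|^{-1}\Big(\int_Qf(u_n)+\omega(M)\Big)-f(0)+o(1).
\end{split}
\end{equation}

\emph{Step 2: Delaying the base point.} For $J\ge1$ let
\[
S_{n,J}:=\frac1L\sum_{k\ge J}\E\big[\one_{\{k-J<\tau\}}g_f(Z_{k-J},\Delta_k)\big].
\]
We claim that, along a subsequence independent of $L$ and $J$,
\begin{equation}\label{delay}
\limsup_n|S_n-S_{n,J}|\le\e_L\quad\text{for all }J,\qquad\text{where }\e_L\to0\text{ as }L\to\infty .
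\end{equation}
Set $B_k:=\one_{\{k<\tau\}}(1,Z_k)$ for $k\ge0$, and $B_k:=B_0$ for $k<0$. These variables take values in a fixed compact set $\mathbb B\subset\R^{1+d}$. On the compact space of sequences $\beta=(\beta_i)_{i\ge0}$ in $\mathbb B$ consider the measures
\[
\mu_n(O):=\sum_{k\ge0}\E\big[\Gamma_k\,\one_O\big((B_{k-i})_{i\ge0}\big)\big].
\]
Their masses are bounded, so a subsequence converges weakly to some $\mu$. The terms of $S_n$ with $k<J$ vanish as $n\to\infty$, by Lemma \ref{mart}. By \eqref{gup} and \eqref{long},
\[
|S_n-S_{n,J}|\le\frac CL\sum_{k\ge J}\E\big[|B_k-B_{k-J}|\,\phi(\Delta_k)\big]+o(1)\le\frac CL\sum_{i<L}\int|\beta_i-\beta_{i+J}|\,d\mu_n+o(1).
\]
We can thus take $\e_L:=\frac CL\sum_{i<L}\int\sup_{j\ge i}|\beta_i-\beta_j|\,d\mu$, and it remains to show that $\mu$-a.e.\ sequence converges.

Fix a coordinate and rationals $c<c'$. Let $O_q$ be the open set of sequences in which this coordinate passes at least $q$ times from below $c$ to above $c'$ as the index decreases. Let $T$ be the stopping time at which the same coordinate of $(B_k)$ completes its $q$-th upcrossing. The process $(B_k)$ has at most one more upcrossing than the martingale $(1,Z_k)$. Doob's upcrossing inequality therefore gives $\PP(T<\infty)\le C(c,c')/(q-1)$. Furthermore,
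\[
\mu_n(O_q)\le\E\sum_{k\ge T}\Gamma_k\le\E\big[V(Z_\infty)\one_{\{T<\infty\}}\big].
\]
By equi-integrability, this tends to zero as $q\to\infty$, uniformly in $n$. Since $O_q$ is open, $\mu(O_q)\to0$. So $\mu$-a.e.\ sequence crosses every rational interval finitely often in every coordinate, and \eqref{delay} follows.

\emph{Step 3: A stationary superposition.} We claim that, for fixed $L$,
\begin{equation}\label{pos}
\liminf_{J\to\infty}\liminf_{n\to\infty}S_{n,J}\ge0 .
\end{equation}
In view of \eqref{gup} and \eqref{long}, we may split the range of the base point into finitely many small Borel sets, as in \eqref{net}. It is then enough to prove the inequality \eqref{pos} for
\[
I_{n,J}:=\sum_{k\ge J}\E\big[\one_{E_k}g_f(b,\Delta_k)\big],\qquad E_k:=\{k-J<\tau,\ Z_{k-J}\in D\}\in\F_{k-J},
\]
where the point $b$ and the Borel set $D$ are fixed.

For $y\in\R^N$ and $s\in2Q$ define a smooth field on the whole of $\R^N$ by
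\[
w^{k,y,s}(x):=u^{k+L}(y+r_k(x+s))-u^k(y+r_kx).
\]
Let $s_k:=(Y_{k+L}-Y_k)/r_k$, which is independent of $\F_k$. Then $w^{k,Y_k,s_k}(0)=\Delta_k$. We set
\[
\lambda_{n,J}:=\sum_{J\le k<K}\PP\big(E_k,\ w^{k,Y_k,s_k}\in\cdot\,\big),
\]
with $K=K(n,J)$ so large that $|\int g_f(b,w(0))\,d\lambda_{n,J}-I_{n,J}|\le1/J$. We record three estimates.

First, $w^{k,y,s}(x)=(u*\psi_{r_k})(y+r_kx)$ with $\psi:=\rho_{\theta^L}(\cdot+s)-\rho$. For every $j\geq1$ we have $|\widehat\psi(\xi)|\le C_j\min\{|\xi|,|\xi|^{-j}\}$, uniformly in $s$. The $u_n$ are bounded in $L^2$. Thus, by Plancherel's theorem, every compactly supported distribution $\zeta$ satisfies, for $j$ large,
\begin{equation}\label{var}
\sum_k\sup_s\int|\langle\zeta,w^{k,y,s}\rangle|^2\,dy\le C_j\sup_{\xi\neq0}\sum_k\min\{|r_k\xi|,|r_k\xi|^{-j}\}^2\,|\widehat\zeta(r_k\xi)|^2\le C(\zeta).
\end{equation}
The constant $C(\zeta)$ is independent of $n$ and invariant under translations of $\zeta$. If $\zeta\in C_c^\infty$ and $\zeta_R:=R^{-N}\zeta(\cdot/R)$, we can take $C(\zeta_R)=O(R^{-2})$.

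Second, let $\pi_k$ be the density of $\PP(E_k,Y_k\in\cdot\,)$. It is the convolution of a function bounded by $2^N$ with the uniform density on $r_{k-J}Q$ and with a probability measure. Hence
\begin{equation}\label{lip}
0\le\pi_k\le2^N,\qquad|\pi_k(y-r_kx_0)-\pi_k(y)|\le C|x_0|\,\theta^J .
\end{equation}

Third, the kernels that enter $(\A w^{k,Y_k,s_k})(0)$ are supported in $Q(Y_{k-J},2r_{k-J})$, where $\A u=\dv^lh$. So the modulus of this quantity is at most $C_J[h(Y_{k-J}+r_{k-J}\cdot)]$. On $E_k$ we have $Y_{k-J}\in G_{k-J}$, and \eqref{small} gives
\begin{equation}\label{exact}
\int|\A w(0)|^2\,d\lambda_{n,J}\le C_J\,\delta_n^2 .
\end{equation}

Choose a sequence of pairs $(n,J)$ along which $J\to\infty$, $C_J\delta_n^2\to0$, and $I_{n,J}$ tends to $I:=\liminf_J\liminf_nI_{n,J}$. Fix $0<t\le1$, and let $W_{n,J}$ be the Poisson sum with intensity $t\lambda_{n,J}$. By \eqref{pois}, \eqref{var} and \eqref{lip},
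\begin{equation}\label{mom}
\E|\langle\zeta,W_{n,J}\rangle|^2\le2^NC(\zeta).
\end{equation}
In particular, each derivative of $W_{n,J}$ has uniformly bounded second moments. By the Sobolev embedding and Prokhorov's theorem, a subsequence converges in law in $C^\infty(\R^N;\R^d)$ to a random field $W$.

Since $w^{k,y,s}(\cdot+x_0)=w^{k,y+r_kx_0,s}$, translating $W_{n,J}$ by $x_0$ amounts to replacing $\pi_k$ with $\pi_k(\cdot-r_kx_0)$. By \eqref{var} and \eqref{lip}, this changes the exponent in \eqref{pois}, for $\ell=\langle\zeta,\cdot\rangle$, by at most $C|x_0|\theta^JC(\zeta)$. Hence $W$ is stationary. By \eqref{exact} we have $\A W(0)=0$ almost surely, and so $\A W=0$ almost surely.

If $\int\zeta=1$, the mean ergodic theorem shows that $\langle\zeta_R,W\rangle$ converges in $L^2$, as $R\to\infty$, to the conditional expectation of $W(0)$ given the invariant events. This limit is zero, by \eqref{mom}. Also, $\E|W(0)|^p<\infty$ by Lemma \ref{generator}, \eqref{long} and Fatou's lemma. Thus almost every component in the ergodic decomposition of $W$ is admissible in (c). Using (c), then $f\ge0$, and then Lemma \ref{generator}, we find
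\[
f(b)\le\E f(b+W(0))\le\liminf\E f(b+W_{n,J}(0))\le f(b)+tI+Ct^{3/2}.
\]
Dividing by $t$ and letting $t\to0$ gives $I\ge0$. This proves \eqref{pos}.

\emph{Step 4: Conclusion.} By \eqref{S}, \eqref{delay} and \eqref{pos},
\[
|Q'|^{-1}\Big(\lim_n\int_Qf(u_n)\,dx+\omega(M)\Big)\ge f(0)-\e_L .
\]
We let $L\to\infty$, then $M\to\infty$, and then $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under \eqref{conv} we have $\A u=0$, so (b) implies (a) by Theorem \ref{thm:lsc}. Given Theorem \ref{thm:stat}, it remains to show that (a) implies (b). After a translation and a dilation we may assume that $Q\subset\Omega$.

Let $w_n\in\NA$ with $w_n\wto0$ in $L^p(Q)$. We may suppose that $\int_Qf(a+w_n)$ converges and that $(1+|w_n|^p)\,dx$ converges weakly to a measure $\mu$ on $\overline Q$. Take $t<t'<1$ with $\mu(\partial(tQ))=0$, and $\chi\in C_c^\infty(t'Q;[0,1])$ equal to $1$ on $tQ$. Then $\A(\chi w_n)$ is a sum of derivatives of order less than $l$ of weakly null sequences in $L^p$. By compactness of the embedding of $L^p$ in $W^{-1,p}$, it tends to zero in $W^{-l,p}(\Omega)$. Applying (a) to $a+\chi w_n$, we get
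\[
(t')^Nf(a)\le\liminf_n\int_{t'Q}f(a+\chi w_n)\,dx\le\lim_n\int_Qf(a+w_n)\,dx+C\mu\big(t'\overline Q\setminus tQ\big).
\]
It suffices to let $t'\to t$ and then $t\to1$.
\end{proof}

\section{Explicit examples and observations}\label{sec:ex}

The two propositions in this section prove Theorem \ref{main2}.

\subsection{The insufficiency of periodic test fields}

Condition \eqref{per} is empty if the symbol of $\A$ is injective at all nonzero integer frequencies. One might hope to repair this by allowing every lattice of periods. The next example, built on the three-wave interactions used by Tartar \cite{T79} and \v Sver\'ak \cite{Sv}, shows that this is not enough. For $u=(u_0,\dots,u_4):\R^2\to\mathbb C^5\cong\R^{10}$, let
\begin{gather*}
\A u:=\big((\partial_1-\partial_2)u_0,\ \partial_2u_1,\ \partial_1u_2,\ (\sqrt2\,\partial_1-\partial_2)u_3,\ (\sqrt2\,\partial_1+\partial_2)u_4\big),\\
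F(z):=\frac13\sum_{j=0}^4|z_j|^3-\operatorname{Re}\big(\bar z_0(z_1z_2+z_3z_4)\big),\qquad f:=\max\{1+F,0\}.
\end{gather*}
If we write $u_3=v_1+\sqrt2\,v_2$ and $u_4=v_1-\sqrt2\,v_2$, the last two rows are equivalent to $\partial_1v_1-\partial_2v_2$ and $\partial_2v_1-2\partial_1v_2$. So $\A$ has integer coefficients after linear changes of the unknowns and of the equations.

\begin{proposition}\label{counter}
The inequality $f(a)\le\fint f(a+w)$ holds for all $a$ and all smooth solutions of $\A w=0$ that are periodic with respect to some lattice and have zero mean. However, $\mathcal I$ is not lower semicontinuous along \eqref{conv}.
\end{proposition}

\begin{proof}
Consider the vectors $\xi_0:=(1,1)$, $\xi_1:=(1,0)$, $\xi_2:=(0,1)$,
\[
\xi_3:=\tfrac{2+\sqrt2}4(1,\sqrt2),\qquad\xi_4:=\tfrac{2-\sqrt2}4(1,-\sqrt2).
\]
The spectrum of $w_j$ lies in the intersection of the dual lattice with $\R\xi_j\setminus\{0\}$. If a lattice contains nonzero multiples of $\xi_0$, $\xi_1$ and $\xi_2$, then all its non-vertical vectors have rational slope. Hence at least one $w_j$ vanishes identically, and so does at least one of the products $\bar w_0w_1w_2$ and $\bar w_0w_3w_4$.

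If two periodic functions have their spectra on different lines through the origin, the mean of their product is the product of their means. Put $\sigma_j^2:=\fint|w_j|^2$. Then the terms of the polynomial part of $F(a+w)$ that are linear or quadratic in $w$ have zero mean. The remaining cubic term satisfies
\[
\Big|\fint\bar w_0w_jw_k\Big|\le\sigma_0\Big(\fint|w_j|^2|w_k|^2\Big)^{1/2}=\sigma_0\sigma_j\sigma_k\le\frac13(\sigma_0^3+\sigma_j^3+\sigma_k^3).
\]
On the other hand, $\fint|a_j+w_j|^3\ge(|a_j|^2+\sigma_j^2)^{3/2}\ge|a_j|^3+\sigma_j^3$. Thus $\fint F(a+w)\ge F(a)$. The same holds for $f$, which is a convex nondecreasing function of $F$.

Now let $u_n(x):=(e^{in\xi_j\cdot x})_{j=0}^4$. Then $\A u_n=0$ and $u_n\wto0$ in every $L^p(\Omega)$. Since $\xi_0=\xi_1+\xi_2=\xi_3+\xi_4$, we have $F(u_n)\equiv5/3-2$. Hence $f(u_n)\equiv2/3<1=f(0)$.
\end{proof}

\subsection{A unified treatment of constraints on selected partial derivatives}

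\begin{proposition}\label{mono}
Let $\A$ be as in Theorem {\rm\ref{main2}(ii)}. Then $f\in\Cp$ is freely $\A$-quasiconvex if and only if it satisfies \eqref{per}.
\end{proposition}

\begin{proof}
One implication was noted after Definition \ref{def:free}. Assume \eqref{per}, and let $w\in\NA$. Integrating the equation $\partial_{j_1}\cdots\partial_{j_l}(c\cdot w)=0$ on the cube, we see that $c\cdot w$ is a finite sum of functions, each independent of one of $x_{j_1},\dots,x_{j_l}$. This property passes to the $Q$-periodic extension of $w$, which therefore solves $\A w=0$ in $\R^N$ in the sense of distributions. Applying \eqref{per} to its mollifications, we obtain
\begin{equation}\label{dac}
f\Big(a+\int_Qw\,dx\Big)\le\int_Qf(a+w)\,dx\qquad\text{for all }w\in\NA .
\end{equation}
As $f$ is continuous, it is freely $\A$-quasiconvex.
\end{proof}

\subsubsection{Comparison with earlier results}
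For $\A u=(\partial_ju_i)_{i\ne j}$, the elements of $\NA$ are the fields $(w_1(x_1),\dots,w_N(x_N))$. Iterating Jensen's inequality gives \eqref{dac} for separately convex $f$, so Theorem \ref{main} contains the solution of Tartar's conjecture in \cite{M,LMM}. Our argument does not provide the quantitative bounds on Haar projections obtained there.

Inequality \eqref{dac} is essentially the notion of $\A$-quasiconvexity originally proposed by Dacorogna \cite{D}. Definition \ref{def:free} lies between it and \eqref{per}. For operators of constant rank it coincides with \eqref{per}, by \cite{FM} and Theorem \ref{main}. Variable coefficients were considered by Santos \cite{Sa} under smoothness and constant rank assumptions. Theorem \ref{thm:lsc} needs neither.

\begin{thebibliography}{99}

\bibitem{ADR} A. Arroyo-Rabasa, G. De Philippis, F. Rindler, \emph{Lower semicontinuity and relaxation of linear-growth integral functionals under PDE constraints}, Adv. Calc. Var. 13 (2020), 219--255.

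\bibitem{D} B. Dacorogna, \emph{Weak continuity and weak lower semicontinuity of non-linear functionals}, Lecture Notes in Math. 922, Springer, 1982.

\bibitem{DFL} E. Davoli, I. Fonseca, P. Liu, \emph{Adaptive image processing: first order PDE constraint regularizers and a bilevel training scheme}, arXiv:1902.01122 (2019).

\bibitem{FL} I. Fonseca, G. Leoni, \emph{Modern methods in the calculus of variations: $L^p$ spaces}, Springer, 2007.

\bibitem{FM} I. Fonseca, S. M\"uller, \emph{$\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures}, SIAM J. Math. Anal. 30 (1999), 1355--1390.

\bibitem{GR} A. Guerra, B. Rai\c t\u a, \emph{On the necessity of the constant rank condition for $L^p$ estimates}, C. R. Math. Acad. Sci. Paris 358 (2020), 1091--1095.

\bibitem{JKO} V. V. Jikov, S. M. Kozlov, O. A. Oleinik, \emph{Homogenization of differential operators and integral functionals}, Springer, 1994.

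\bibitem{K} O. Kallenberg, \emph{Foundations of modern probability}, 2nd ed., Springer, 2002.

\bibitem{LMM} J. Lee, P. F. X. M\"uller, S. M\"uller, \emph{Compensated compactness, separately convex functions and interpolatory estimates between Riesz transforms and Haar projections}, Comm. Partial Differential Equations 36 (2011), 547--601.

\bibitem{Mo} C. B. Morrey, \emph{Quasi-convexity and the lower semicontinuity of multiple integrals}, Pacific J. Math. 2 (1952), 25--53.

\bibitem{M} S. M\"uller, \emph{Rank-one convexity implies quasiconvexity on diagonal matrices}, Internat. Math. Res. Notices 1999, no. 20, 1087--1095.

\bibitem{Mu} F. Murat, \emph{Compacit\'e par compensation: condition n\'ecessaire et suffisante de continuit\'e faible sous une hypoth\`ese de rang constant}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 8 (1981), 69--102.

\bibitem{Sa} P. M. Santos, \emph{$\mathcal A$-quasi-convexity with variable coefficients}, Proc. Roy. Soc. Edinburgh Sect. A 134 (2004), 1219--1237.

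\bibitem{Sv} V. \v Sver\'ak, \emph{Rank-one convexity does not imply quasiconvexity}, Proc. Roy. Soc. Edinburgh Sect. A 120 (1992), 185--189.

\bibitem{T79} L. Tartar, \emph{Compensated compactness and applications to partial differential equations}, in: Nonlinear analysis and mechanics: Heriot-Watt Symposium IV, Pitman, 1979, 136--212.

\bibitem{T93} L. Tartar, \emph{Some remarks on separately convex functions}, in: Microstructure and phase transition, IMA Vol. Math. Appl. 54, Springer, 1993, 191--204.

\bibitem{W} M. Wilson, \emph{The intrinsic square function}, Rev. Mat. Iberoam. 23 (2007), 771--791.

\end{thebibliography}
\end{document}
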